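\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
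\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tb}{\tilde b}
\newcommand{\tR}{\widetilde R}
\newcommand{\tG}{\widetilde G}
\newcommand{\jap}[1]{\langle{#1}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Decay laws at threshold for 3D magnetic Schr\"odinger operators:\\
the exact range of the Fermi Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We study the decay of zero-energy eigenstates of a three-dimensional Schr\"odinger
operator in a weak magnetic field. The potentials are $\cO(\abs{x}^{-\beta})$ with
$\beta>2$, and the eigenvalue may have any multiplicity. If there is no zero resonance,
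we give a necessary and sufficient condition for an exponential law uniform in time,
two-sided bounds on its error, and a gauge invariant formula for the width. The law
fails for suitable smooth, compactly supported fields. We also find the leading
behavior of the survival amplitude for every field and every type of threshold
eigenvalue.
\end{abstract}

\section{Introduction}

Let $P=-i\nabla$ and
\[
H_0=-\Delta+V,\qquad H_\lambda=(P-\lambda A)^2+V\qquad\text{in }L^2(\bR^3),
\]
where $V$ and $A$ are real, bounded, and $\cO(\abs{x}^{-\beta})$ for some $\beta>2$.
Suppose that zero is an eigenvalue of $H_0$, with a real orthonormal basis of
eigenfunctions $\psi_1,\dots,\psi_n$. We are interested in the matrix of survival
amplitudes, and in its distance from an exponential law:
\begin{equation}\label{def-E}
\cA_\lambda(t)=\bigl(\ip{\psi_i}{e^{-itH_\lambda}\psi_j}\bigr)_{i,j=1}^n,\qquad
\cE(\lambda)=\inf_{h\in\bC^{n\times n}}\ \sup_{t\ge0}\ \norm{\cA_\lambda(t)-e^{-ith}}.
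\end{equation}
Complex conjugation shows that $\cA_{-\lambda}$ is the transpose of $\cA_\lambda$, so
we take $\lambda>0$.

Exner, Jensen and Kova\v r\'{\i}k \cite[Thm.~5.5]{EJK} treated a simple eigenvalue
without a zero resonance. They obtained an exponential law with
$h=x_0(\lambda)-i\Gamma(\lambda)$, an error $\cO(\lambda)$, and a width $\Gamma$ of
order $\lambda^3$. Their theorem assumes a positivity condition and the non-vanishing of
a Golden Rule constant, and its proof uses resolvent expansions that require $\beta>9$.
It is natural to ask whether the exponential law holds for all fields and all threshold
eigenvalues, and how accurate it is. We show that it does not always hold, and we
determine what takes its place.

Suppose first that there is no zero resonance. The zero-energy solutions define a
Hermitian matrix $E(\lambda)$ and a vector $\sigma(\lambda)$, both analytic in $\lambda$,
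see \eqref{def-D}. They describe the energy shift and the coupling to the $s$-wave. Let
$E_j$ be the eigenvalues of $E$, and let $\sigma_j$ be the components of $\sigma$ in an
eigenbasis. Our main result, Theorem~\ref{main}, states that for every $n$
\begin{equation}\label{criterion}
\cE(\lambda)\to0\quad\Longleftrightarrow\quad
\sum_j\abs{\sigma_j(\lambda)}^2\,\abs{E_j(\lambda)}^{-1/2}\to0 .
\end{equation}
It also bounds $\cE(\lambda)$ from above and from below by the same quantity, up to a
remainder.

For $n=1$ the outcome is governed by the coefficient $\tb$ in
$E=\tb\lambda^2+\cO(\lambda^4)$, see Theorem~\ref{simple}. If $\tb<0$, the eigenvalue
becomes a bound state. If $\tb>0$, it becomes a resonance of width
$\Gamma_0\lambda^3+o(\lambda^3)$, where
\begin{equation}\label{Gamma0}
\Gamma_0=\frac{\tb^{1/2}J^2}{4\pi}+\frac{\tb^{3/2}\abs{X_1}^2}{12\pi},\qquad
J=\int A\cdot(u\nabla\psi_1-\psi_1\nabla u),\qquad X_1=\int xV\psi_1,
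\end{equation}
and $u$ solves $u+(-\Delta)^{-1}Vu=1$. For $X_1\neq0$ this corrects the coefficient
stated in \cite{EJK}, see Remark~\ref{compare}. The error is exactly of order $\lambda$
if $\Gamma_0>0$, and it is smaller if $\Gamma_0=0$. If $\tb=0$ and $J\ne0$, no
exponential law holds. Fields of this kind exist for every $V$ with a simple zero
eigenvalue and no zero resonance.

Theorem~\ref{general} drops all remaining hypotheses and allows a zero resonance. Up to
an error that tends to zero uniformly in time, $\cA_\lambda(t)$ is a compressed matrix
semigroup plus finitely many explicit non-exponential profiles. For instance, a simple
eigenvalue accompanied by a zero resonance generically follows a universal law on the
time scale $\lambda^{-4/3}$, with limiting survival probability $4/9$ as
$\lambda\to0$. We do not claim a rate of convergence in Theorem~\ref{general}, nor an
analogue of \eqref{criterion} in the presence of a zero resonance.

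The proofs have two main ingredients. We remove the threshold singularity by a finite
rank perturbation and expand the derivative of the resulting resolvent. This needs only
$\beta>2$. We then use a Breit--Wigner approximation for matrix functions,
Lemma~\ref{BW}, which requires neither a lower bound on the widths nor a separation of
the resonances.

Let us place this in the literature. The stationary approach to threshold decay, through
Stone's formula and the Schur--Livsic--Feshbach--Grushin (SLFG) formula, is due to Jensen
and Nenciu \cite{JN}; see also Orth \cite{Or}. Resolvent expansions at threshold go back
to \cite{JK}, and for magnetic operators to \cite{JKo}. The scalar case of
Lemma~\ref{BW} is essentially contained in \cite{JN,CJN}. The device of controlling
distant energies by setting $t=0$ is Hunziker's \cite{Hu}. The problem of an effective
Hamiltonian for a degenerate eigenvalue was studied in \cite{JN2}. For Pauli operators in
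the plane, \cite{BK} treats simple positive eigenvalues of the first-order matrix.
Non-exponential laws near a threshold were found by Dinu, Jensen and Nenciu
\cite{DJN1,DJN2} for two-channel models with a tunable level, and our model function
$D^\circ$ is a matrix version of theirs. The fraction $4/9$ is known from spontaneous
emission at a photonic band edge \cite{JQ}.

Section~\ref{sec-not} fixes the notation. The resolvent expansions are proved in
Section~\ref{sec-res}, and Section~\ref{sec-SLFG} reduces the problem to finite
dimensions. The main results are stated and proved in Section~\ref{sec-main}.
Appendix~\ref{app-A} constructs fields of each type. Appendix~\ref{app-B} shows that for
rapidly decaying potentials the width never vanishes to infinite order.

\section{Notation, definitions, and assumptions}\label{sec-not}

We write $H^{m,t}$ for the Sobolev space $H^m(\bR^3)$ with weight $\jap{x}^t$, and
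$\cB(m,t;m',t')$ for the bounded operators from $H^{m,t}$ to $H^{m',t'}$. The pairing
$\ip{\cdot}{\cdot}$ is linear in the second entry. A row of functions
$f=(f_1,\dots,f_m)$ is identified with the map $v\mapsto\sum v_jf_j$ on $\bC^m$, and
$f^*$ is its adjoint. For a matrix, $\im M=(M-M^*)/2i$. Throughout, $\lambda$ is
sufficiently small, and implicit constants do not depend on $\lambda$, on the spectral
parameter, or on time.

\begin{assumption}\label{assump}
The functions $V\colon\bR^3\to\bR$ and $A\colon\bR^3\to\bR^3$ are measurable, and
$\abs{V(x)}+\abs{A(x)}\lesssim\jap{x}^{-\beta}$ for some $\beta>2$. Zero is an eigenvalue
of $H_0$.
\end{assumption}

This assumption is in force in the whole paper. We define $H_\lambda$ by its quadratic
form and put
\[
W_\lambda=H_\lambda-H_0=\lambda Y+\lambda^2\abs{A}^2,\qquad Y=-A\cdot P-P\cdot A .
\]
The operators $V$, $Y$ and $\abs{A}^2$ belong to $\cB(1,t;-1,t+\beta)$ for all $t$. Fix
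any $\delta\in(0,1]$ with $\delta<\beta-2$, then $\alpha\in(0,\frac14)$ with
$\delta+4\alpha<\beta-2$, and set
\[
s=\tfrac32+2\alpha,\qquad s'=\tfrac12+\delta+2\alpha,\qquad \cF=H^{-1,s+1+\delta}.
\]
Thus $s+s'<\beta$, $s+\delta<\beta-\frac12$ and $s+1+\delta<\beta+\frac12$.

We write $z=-\kappa^2$ with $\re\kappa\ge0$. Values at real $z$ are boundary values from
$\im z>0$, so $\kappa=-i\sqrt z$ for $z>0$. The free resolvent $R^0(\kappa)$ has the
kernel $e^{-\kappa\abs{x-y}}/4\pi\abs{x-y}$. We use two facts from \cite[Sec.~2]{JK}.
\begin{enumerate}[(R1)]
\item $R^0(0)\in\cB(-1,t;1,-t')$ if $t,t'>\frac12$ and $t+t'>2$.
\item If $\frac32<t<\frac52$, then $R^0(0)$ maps
$\{\rho\in H^{-1,t}\mid\ip{1}{\rho}=0\}$ boundedly into $H^{1,t-2}$.
\end{enumerate}

Let $\cM$ be the space of $\psi\in H^{1,-s'}$ with $\psi+R^0(0)V\psi=0$. It is
finite-dimensional and contains the zero eigenfunctions. If $\psi\in\cM$ and
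$\ip{1}{V\psi}=0$, then repeated use of (R2) gives $\psi\in H^{1,t}$ for all
$t<\frac12$. Otherwise $\psi-c\jap{x}^{-1}\in H^{1,s-2}$ with $c\ne0$, so
$\psi\notin L^2$ and $\psi$ is a \emph{zero resonance}. Hence $N=\dim\cM$ equals $n$ or
$n+1$. In the second case we add to the basis a real $\psi_N$ with
$\ip{1}{V\psi_N}=-\sqrt{4\pi}$. Let $\iota\colon\bC^n\to\bC^N$ be the inclusion, and put
\[
\Psi=(\psi_1,\dots,\psi_n),\qquad \sY=\Psi^*Y\Psi,\qquad
X_j=\int xV\psi_j\,dx,\qquad \sC=\Bigl(\frac{X_i\cdot X_j}{12\pi}\Bigr)_{i,j=1}^n .
\]
We denote by $\mu_\lambda$ the matrix spectral measure of $\Psi$ for $H_\lambda$, and set
\[
G(z)=\Psi^*(H_\lambda-z)^{-1}\Psi=\int\frac{d\mu_\lambda(x)}{x-z}.
\]

We need remainders with some smoothness. For a weight $w$, the notation
$F=\cO_0(w)$ means
\[
\norm{F(\kappa)}\lesssim w,\qquad
\norm{F(\kappa)-F(\kappa')}\lesssim w\,\abs{1-\kappa'/\kappa}^\alpha
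\quad\text{for }\abs{\kappa-\kappa'}\le\tfrac12\abs{\kappa}.
\]
We write $F=\cO_1(w)$ if $F$ and $\kappa\partial_\kappa F$ are both $\cO_0(w)$. On a
region where $\abs{z}\asymp k^2$, this is a bound on the $C^{1,\alpha}$ norm in the
variable $z/k^2$. Both classes are compatible with products and Neumann series.

\section{Resolvent expansions}\label{sec-res}

Let $K(\kappa)=-\partial_\kappa R^0(\kappa)$. Its kernel is $e^{-\kappa\abs{x-y}}/4\pi$,
and its Taylor coefficients $K_i$ have the kernels $(-\abs{x-y})^i/(4\pi\,i!)$.

\begin{lem}\label{kernels}
For $\re\kappa\ge0$ and $\abs\kappa\le1$ the following hold.
\begin{enumerate}[\upshape(a)]
\item $R^0(\kappa)-R^0(0)=\cO_0(\abs\kappa^\delta)$ in $\cB(-1,s;1,-s')$, and
$(R^0(\kappa)-R^0(0))\operatorname{div}=\cO_0(\abs\kappa^{1+\delta})$ in $\cB(0,s;1,-s')$.
\item $K(\kappa)=\cO_0(1)$ in $\cB(-1,s;1,-s)$, and
$K(\kappa)\operatorname{div}=\cO_0(\abs\kappa)$ in $\cB(0,s;1,-s)$.
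\item Let $\rho,\rho'\in H^{-1,s+\delta}$, and let $m\in\{0,1,2\}$ of them be
divergences of fields in $H^{0,s+\delta}$. With these divergences moved onto the kernels,
\[
\ip{\rho}{K(\kappa)\rho'}=\sum_{i=0}^m\kappa^i\ip{\rho}{K_i\rho'}
+\cO_0(\abs\kappa^{m+\delta}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
An element of $H^{-1,t}$ has the form $f_0+\operatorname{div}f$ with $f_0,f\in H^{0,t}$.
So it suffices to estimate each kernel and its first two derivatives. Let $r=\abs{x}$,
$g=(e^{-\kappa r}-1)/r$, and let $g_m$ be $e^{-\kappa r}$ minus its Taylor polynomial of
degree $m$. Then
\begin{align*}
\abs g&\lesssim\abs\kappa^\delta r^{\delta-1},&
\abs{\nabla g}+\abs{\nabla^2g}&\lesssim\abs\kappa^{1+\delta}(r^{\delta-1}+r^{-1}),\\
\abs{\nabla g_0}+\abs{\nabla^2g_0}&\lesssim\abs\kappa(1+r^{-1}),&
\abs{\nabla^jg_m}&\lesssim\abs\kappa^{m+\delta}(r^\delta+r^{-1}),\quad m\le j\le2 .
\end{align*}
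Applying $\kappa\partial_\kappa$ costs at most a factor $\jap r$ in these bounds. Hence
the H\"older quotients cost at most $\jap r^\alpha$. Finally, for $a\ge-1$ a convolution
kernel bounded by $r^{-1}+r^a$ is Hilbert--Schmidt from $H^{0,t}$ to $H^{0,-t'}$ if
$t>\frac32+\max(a,0)$ and $t'>\frac32+a$. We use this with $a=\delta-1+\alpha$ in (a),
$a=\alpha$ in (b), and $a=\delta+\alpha$ in (c).
\end{proof}

Choose real $\chi_1,\dots,\chi_N\in C_0^\infty$ with $\ip{\chi_i}{\psi_j}=\delta_{ij}$.
Put
\[
U_\lambda=V+W_\lambda+\chi\chi^*,\qquad
\tR_\lambda(\kappa)=(H_\lambda+\chi\chi^*+\kappa^2)^{-1}.
\]

\begin{lem}\label{regular}
For small $\lambda$ and $\kappa$, the operator $1+U_\lambda R^0(\kappa)$ is invertible
on $H^{-1,s}$, with inverse $\cO_0(1)$. Set
\[
\rho_\kappa(f)=(1+U_\lambda R^0(\kappa))^{-1}f,\qquad
q(f)=(4\pi)^{-1/2}\ip{1}{\rho_0(f)},
\]
so that $\tR_\lambda(\kappa)f=R^0(\kappa)\rho_\kappa(f)$. If $f\in\cF$, then
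$\rho_0(f)\in H^{-1,s+\delta}$. If moreover $q(f)=0$, then $\rho_0(f)\in\cF$, and
$\rho_0(f)$ is the divergence of a field in $H^{0,s+\delta}$. The corresponding bounds
are uniform in $\lambda$.
\end{lem}

\begin{proof}
The operator $U_0R^0(0)$ is compact on $H^{-1,s}$. Suppose that $\rho+U_0\phi=0$ with
$\phi=R^0(0)\rho$. Since $\ip{\psi_j}{\rho+V\phi}=\ip{\psi_j+R^0(0)V\psi_j}{\rho}=0$, we
get $\chi^*\phi=0$. Then $\phi\in\cM$, and $\chi^*\phi=0$ forces $\phi=0$ and $\rho=0$.
The Fredholm alternative and Lemma~\ref{kernels}(a) give the first claim.

Next, $\rho_0=f-U_\lambda R^0(0)\rho_0$, so (R1) gives $\rho_0\in H^{-1,s+\delta}$. If
$q(f)=0$, each use of (R2) improves the weight by $\beta-2$, until we reach
$\rho_0\in\cF$. In that case $\hat\rho_0(0)=0$. With a cutoff $\zeta$ equal to one near
the origin,
\[
\hat\rho_0(\xi)=\xi\cdot\Bigl(\zeta(\xi)\int_0^1\nabla\hat\rho_0(t\xi)\,dt
+(1-\zeta(\xi))\frac{\xi\hat\rho_0(\xi)}{\abs\xi^2}\Bigr).
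\]
The bracket lies in $H^{s+\delta}$. Indeed, $s+\delta>\frac32$, so the dilations by
$t\le1$ are uniformly bounded on $H^{s+\delta}_{\rm loc}$.
\end{proof}

We call $f\in\cF$ \emph{neutral} if $q(f)=0$. This notion depends on $\lambda$.

\begin{prop}\label{expansion}
There are a Hermitian form $\cN$ on $\cF$ and a linear map $X\colon\cF\to\bC^3$, both
analytic in $\lambda$, such that, uniformly for $f,g$ in bounded subsets of $\cF$,
\begin{multline}\label{eq-exp}
\ip{f}{(\tR_\lambda(\kappa)-\tR_\lambda(0))g}
=-\kappa\,\overline{q(f)}q(g)-\kappa^2\cN(f,g)
+\frac{\kappa^3}{12\pi}\overline{X(f)}\cdot X(g)\\
+\cO_1\bigl(\abs\kappa^{1+\delta}(\abs{q(f)}+\abs\kappa)(\abs{q(g)}+\abs\kappa)\bigr).
\end{multline}
For neutral $f,g$ we have $\cN(f,g)=\ip{\tR_\lambda(0)f}{\tR_\lambda(0)g}$ and
$X(f)=\int x\rho_0(f)\,dx$.
\end{prop}

\begin{proof}
For $\re\kappa>0$ we have $-\partial_\kappa\tR_\lambda=2\kappa\tR_\lambda^2$ and
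$K=2\kappa(R^0)^2$. Hence
\begin{equation}\label{eq-der}
-\partial_\kappa\ip{f}{\tR_\lambda(\kappa)g}
=\ip{\rho_{\bar\kappa}(f)}{K(\kappa)\rho_\kappa(g)},
\end{equation}
and this extends to $\re\kappa=0$ by continuity. By Lemma~\ref{kernels}(a),
\[
\rho_\kappa-\rho_0=-(1+U_\lambda R^0(\kappa))^{-1}U_\lambda(R^0(\kappa)-R^0(0))\rho_0
\]
is $\cO_0(\abs\kappa^\delta)$ in $H^{-1,s}$, and $\cO_0(\abs\kappa^{1+\delta})$ for a
neutral argument. Suppose that $m$ of the functions $f,g$ are neutral. By
Lemma~\ref{kernels}(b) and (c), the right-hand side of \eqref{eq-der} equals
\begin{equation}\label{eq-m}
\sum_{i=0}^m\kappa^i\ip{\rho_0(f)}{K_i\rho_0(g)}+\cO_0(\abs\kappa^{m+\delta}).
\end{equation}
The coefficient with $i=0$ is $\overline{q(f)}q(g)$. For $m\ge1$ we call the coefficient
with $i=1$ $2\cN(f,g)$. For $m=2$ the last coefficient is
$-\overline{X(f)}\cdot X(g)/4\pi$, with $X$ as in the statement. Also for $m=2$, we have
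$R^0(\kappa)\rho_0\to R^0(0)\rho_0$ in $L^2$ as $\kappa\downarrow0$. So
$K=2\kappa(R^0)^2$ gives the stated value of $\cN$.

Fix a real $f_*\in C_0^\infty$ with $q(f_*)\ne0$ at $\lambda=0$. Every $f\in\cF$ is a
neutral function plus $q(f)f_*/q(f_*)$. Extend $\cN$ and $X$ by $\cN(f_*,f_*)=0$ and
$X(f_*)=0$. They are analytic in $\lambda$, because each step in the proof of
Lemma~\ref{regular} preserves analyticity. Apply \eqref{eq-m} to the four resulting
pairs, add, and integrate from $0$ to $\kappa$.
\end{proof}

\section{The SLFG formula}\label{sec-SLFG}

For $j\le n$ let $\eta_j=(H_\lambda+\chi\chi^*)\psi_j=\chi_j+W_\lambda\psi_j\in\cF$. Then
$\rho_0(\eta_j)=-V\psi_j$ for every $\lambda$. Therefore
\begin{equation}\label{eq-eta}
q(\eta_j)=0,\qquad\cN(\eta_i,\eta_j)=\delta_{ij},\qquad X(\eta_j)=-X_j .
\end{equation}
Let $\sa(\lambda)$ be the $N\times N$ matrix with entries $\cN(\chi_i,\eta_j)$ for
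$j\le n$. If $N=n+1$, its last column is that of the identity. The matrix $\sa(0)$ is
lower triangular with unit diagonal, and it is the identity if $N=n$. Put
$f=\chi(\sa^*)^{-1}$. Then $f_j=\eta_j+\cO(\lambda)$ in $\cF$ for $j\le n$, and
$\cN(f,\eta)=\iota$. We define
\begin{equation}\label{def-D}
D(z)=\sa^{-1}\bigl(1-\chi^*\tR_\lambda(\kappa)\chi\bigr)(\sa^*)^{-1},\qquad
E=D(0),\qquad\sigma=\bigl(\overline{q(f_j)}\bigr)_{j=1}^N .
\end{equation}
The Hermitian matrix $E$ and the vector $\sigma$ are analytic in $\lambda$, and $E(0)=0$.
The vector $\sigma(0)$ is zero if $N=n$, and it is the last basis vector if $N=n+1$.

The resolvent equation gives
\begin{equation}\label{krein}
(H_\lambda-z)^{-1}=\tR_\lambda+\tR_\lambda fD^{-1}f^*\tR_\lambda,\qquad
D^{-1}=\sa^*\bigl(1+\chi^*(H_\lambda-z)^{-1}\chi\bigr)\sa .
\end{equation}
Thus $\im D\le0$ and $\norm{D^{-1}}\lesssim1/\im z$ for small $z$ in the upper
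half-plane. Negative zeros of $\det D$ are eigenvalues of $H_\lambda$. Moreover,
\begin{equation}\label{eq-G}
G=\tG+a^\sharp D^{-1}a,\qquad \tG=\Psi^*\tR_\lambda\Psi,\quad
a=f^*\tR_\lambda\Psi,\quad a^\sharp(z)=a(\bar z)^* .
\end{equation}
We compare $D$ with the model function
\[
D^\circ(z)=E+\kappa\,\sigma\sigma^*+\kappa^2 .
\]
For $k>0$ we use the notation
\[
\sB=k\sigma\sigma^*+k^2,\qquad\Lambda=(\abs E+k^2)^{1/2},\qquad
\theta(k)=k\abs{\Lambda^{-1}\sigma}^2,\qquad\ell=\lambda+\norm E^{1/2}.
\]

\begin{lem}\label{model}
For small $k$ and $\abs\kappa\asymp k$ we have
\begin{equation}\label{crude}
\tG=\kappa^{-1}\sC+\cO_1(k^{\delta-1}),\quad a=\iota+\cO_1(k^\delta),\quad
\sB^{-1/2}(D-D^\circ)\sB^{-1/2}=\cO_1(\lambda+k^\delta).
\end{equation}
If $N=n$ and $k\lesssim\ell$, then
\begin{equation}\label{fine}
a=1-\kappa\sC+\cO_1(\ell^{1+\delta}),\qquad
\Lambda^{-1}(D-D^\circ+\kappa^3\sC)\Lambda^{-1}=\cO_1\bigl(\ell^\delta(\theta(k)+\ell)\bigr).
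\end{equation}
The function $a^\sharp$ has the transposed expansions.
\end{lem}

\begin{proof}
Since $\tR_\lambda(\kappa)\eta=\Psi+z\tR_\lambda(\kappa)\Psi$, we have
\[
\eta^*(\tR_\lambda(\kappa)-\tR_\lambda(0))\eta=z+z^2\tG,\qquad
f^*(\tR_\lambda(\kappa)-\tR_\lambda(0))\eta=za .
\]
Now \eqref{eq-exp} and \eqref{eq-eta} give the claims about $\tG$ and $a$. For the one in
\eqref{fine}, note that $\sigma=\cO(\lambda)$ and $X(f_j)=-X_j+\cO(\lambda)$.

Next apply \eqref{eq-exp} to $fv$ and $fv'$, using $q(fv)=\sigma^*v$. The remainder is
\[
\cO_1\bigl(k^{1+\delta}(\abs{\sigma^*v}+k\abs v)(\abs{\sigma^*v'}+k\abs{v'})\bigr).
\]
For $i,j\le n$ we have
$\cN(f_i,f_j)=\delta_{ij}+\cN(f_i-\eta_i,f_j-\eta_j)=\delta_{ij}+\cO(\lambda^2)$. This
proves \eqref{fine}, and also \eqref{crude} when $N=n$. If $N=n+1$, then
$\cN(f_N,f_j)=\cO(\lambda)$ for $j\le n$. The remaining entry is controlled by
$k^2\abs{v_N}^2\lesssim(k+\lambda)\ip{v}{\sB v}$.
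\end{proof}

\begin{lem}\label{block}
Let $N=n$ and $k\lesssim\ell$. Let $\Omega$ be a disc or half-disc in the upper
half-plane, of radius $\asymp k^2$, on which $\abs z\asymp k^2$. Let $\Pi$ be a spectral
projection of $E$, possibly zero. Assume that $\abs{E_j}\asymp k^2$ for the eigenvalues
belonging to $\Pi$, and that $\abs{E_j-z}\asymp\abs{E_j}+k^2$ on $\Omega$ for the others.
Put
\[
g=(1-\Pi)(E-z)^{-1},\qquad L=1-\kappa^2g,\qquad
\omega=\theta(k)^2+\ell^\delta(\theta(k)+\ell).
\]
If $\theta(k)$ is small enough, then $G=\gamma_0+\gamma_1S^{-1}\gamma_2$ on $\Omega$,
where $S^{-1}=\Pi D^{-1}\Pi$ on the range of $\Pi$, and
\begin{align*}
S&=\Pi(E-z+\kappa\sigma\sigma^*-\kappa^3\sC)\Pi+\cO_1(k^2\omega),\\
\gamma_0&=g+\kappa^{-1}L\sC L-\kappa g\sigma\sigma^*g+\cO_1(k^{-2}\omega),\\
\gamma_1&=\Pi-\kappa(L\sC+g\sigma\sigma^*)\Pi+\cO_1(\omega),\\
\gamma_2&=\Pi-\kappa\Pi(\sC L+\sigma\sigma^*g)+\cO_1(\omega).
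\end{align*}
\end{lem}

\begin{proof}
Write $D=E-z+\sR$. By \eqref{fine}, $\Lambda^{-1}\sR\Lambda^{-1}=\cO_1(\theta(k)+\ell)$.
Also $\Lambda g\Lambda=\cO_1(1)$, $\norm{\Lambda^{-1}}\le k^{-1}$ and
$\norm{\Lambda\Pi}\lesssim k$. So the compression of $D$ to the range of $1-\Pi$ has the
inverse $g_1=g-g\sR g+\Lambda^{-1}\cO_1(\omega)\Lambda^{-1}$. The SLFG formula reads
\[
D^{-1}=g_1+(\Pi-g_1\sR\Pi)S^{-1}(\Pi-\Pi\sR g_1),\qquad S=\Pi(D-\sR g_1\sR)\Pi .
\]
Insert this and Lemma~\ref{model} into \eqref{eq-G}, and keep the terms of first order in
$\kappa\sC$ and $\kappa\sigma\sigma^*$. The terms of second order contribute the relative
error $(\theta(k)+\ell)^2\lesssim\omega$.
\end{proof}

We conclude this section with the first Taylor coefficients. Since
$\tR_0(0)\chi_j=\psi_j$, the resolvent equation gives, for $i,j\le N$,
\begin{equation}\label{taylor}
(\sa E\sa^*)_{ij}=\ip{\psi_i}{W_\lambda\psi_j}
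-\ip{W_\lambda\psi_i}{\tR_\lambda(0)W_\lambda\psi_j}.
\end{equation}
Let $N=n$. Then $E=\lambda\sY+\cO(\lambda^2)$. For $v\in\ker\sY$ and $\phi=\Psi v$ we get
\begin{equation}\label{def-b}
\ip{v}{Ev}=\lambda^2\,\tb(\phi)+\cO(\lambda^3),\qquad
\tb(\phi)=\norm{A\phi}^2-\ip{Y\phi}{\tR_0(0)Y\phi}.
\end{equation}
Here $\xi=\tR_0(0)Y\phi$ satisfies $\chi^*\xi=\sY v=0$, hence $H_0\xi=Y\phi$. A change of
$\chi$ changes $\xi$ by an eigenfunction, so $\tb$ does not depend on $\chi$. At
$\lambda=0$ we can write $\sqrt{4\pi}\,q=\ip{u}{\cdot}$ with a real $u\in H^{1,-s}$ that
solves $u+R^0(0)U_0u=1$. By \eqref{eq-eta}, $\chi^*u=0$, so $u+R^0(0)Vu=1$.

Now let $N=n=1$. Then $\sY=0$, since $\psi_1$ is real, and we write $\tb=\tb(\psi_1)$.
Complex conjugation shows that $E$ is even in $\lambda$. We also have
$q(\chi_1)=-q(W_\lambda\psi_1)$ and $\ip{u}{Y\psi_1}=iJ$, with $J$ as in \eqref{Gamma0}.
Therefore
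\begin{equation}\label{taylor1}
E=\tb\lambda^2+\cO(\lambda^4),\qquad\abs\sigma^2=\frac{J^2}{4\pi}\lambda^2+\cO(\lambda^3).
\end{equation}

\section{Main results}\label{sec-main}

For a cutoff $\vartheta\in C_0^\infty(\bR)$ and a matrix function $F$ defined just above
its support, let
\[
[\vartheta F]=\limsup_{y\downarrow0}\ \sup_{t\in\bR}\
\Bigl\lVert\int e^{-itx}\vartheta(x)F(x+iy)\,dx\Bigr\rVert .
\]
We use the following properties of this seminorm without further comment.
\begin{itemize}
\item It is bounded by the upper limit of the $L^1$ norms of $\vartheta F(\cdot+iy)$.
\item It is unchanged if $F$ is replaced by $rF(x_0+r\,\cdot)$ and $\vartheta$ by
$\vartheta(x_0+r\,\cdot)$.
\item Multiplying $F$ by a function $\gamma$ increases it by at most a factor
$C\norm{\gamma}_{C^1}$, the norm being taken on a fixed neighborhood of the support. This
holds because a compactly supported $C^1$ function has an integrable Fourier transform.
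\item $[\vartheta(h-z)^{-1}]\lesssim\norm{\hat\vartheta}_{L^1}\sup_{t\ge0}\norm{e^{-ith}}$.
\end{itemize}
Let $\bD=\{\abs z<1,\ \im z>0\}$. Fix $\vartheta_0\in C_0^\infty(-\frac12,\frac12)$ with
$0\le\vartheta_0\le1$ and $\vartheta_0=1$ on $[-\frac14,\frac14]$.

\begin{lem}\label{BW}
Given $m$ and $c_*$, there are $\eps_0,C>0$ with the following property. Let
$S\colon\bD\to\bC^{m\times m}$ be analytic, with
\[
\norm{S(z)^{-1}}\le\frac{c_*}{\im z},\qquad
\norm{S'+1}_{C^\alpha(\bD)}\le\eps\le\eps_0,\qquad\norm{S(0)}\le\eps_0 .
\]
Then there is a matrix $h$ such that
\[
\norm{h-S(0)}\le C\eps\norm{S(0)},\qquad\sup_{t\ge0}\norm{e^{-ith}}\le C,\qquad
\bigl[\vartheta_0\bigl(S^{-1}-(h-z)^{-1}\bigr)\bigr]\le C\eps .
\]
For $m=1$ one can take $h=x_0+S(x_0)$, where $x_0$ is the real zero of $\re S$.
\end{lem}

\begin{proof}
We use induction on $m$. It suffices to show that every sequence of such functions with
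$\eps\to0$ and $S(0)\to0$ has a subsequence on which the conclusions hold with one
constant $C$.

Choose a real $x_0$ with $\re\tr S(x_0)=0$, and put $r=\norm{S(x_0)}$. Then
$\abs{x_0}+r\lesssim\norm{S(0)}$. We shall find $h=x_0+S(x_0)+\cO(\eps r)$, which implies
the first conclusion. Let $Z=-S'(x_0)=1+\cO(\eps)$ and $\zeta=z-x_0$. For any such $h$ we
have $S=Z(h-z)+\cO(\eps r+\eps\abs\zeta^{1+\alpha})$. Hence, for $\abs\zeta\ge2r$,
\[
S^{-1}-(h-z)^{-1}=\zeta^{-1}(1-Z^{-1})
+\cO\bigl(\eps r\abs\zeta^{-2}+\eps\abs\zeta^{\alpha-1}\bigr).
\]
With $\vartheta_r(x)=\vartheta_0((x-x_0)/8r)$, it follows that
$[(\vartheta_0-\vartheta_r)(S^{-1}-(h-z)^{-1})]\lesssim\eps$. If $r=0$, we take $h=x_0$
and $\vartheta_r=0$, and we are done. So let $r>0$.

On $5\bD$ the function $T(z)=r^{-1}S(x_0+rz)$ equals $K-z+\cO(\eps)$ in $C^{1,\alpha}$,
where $\norm K=1$ and $\re\tr K=0$. Pass to a subsequence with $K\to K_\infty$. Then
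$\norm{(K_\infty-z)^{-1}}\le c_*/\im z$ on $5\bD$. So the spectrum of $K_\infty$ lies in
the closed lower half-plane, and its real eigenvalues $\xi_1,\dots,\xi_d$ are semisimple.
None of them has multiplicity $m$, since a real scalar matrix with trace zero cannot have
norm one.

After a similarity that is uniformly bounded together with its inverse, we have
$K=K^{(0)}\oplus K^{(1)}\oplus\dots\oplus K^{(d)}$. Here $K^{(i)}\to\xi_i$ for $i\ge1$,
and the limit of $K^{(0)}$ has its spectrum in the open lower half-plane. The
off-diagonal blocks of $T$ are $\cO(\eps)$ in $C^{1,\alpha}$.

Fix a small $\varrho>0$. On $\xi_i+\varrho\bD$ the Schur complement $T_i$ for the $i$-th
block equals $K^{(i)}-z+\cO(\eps)$ in $C^{1,\alpha}$. Its inverse is a block of $T^{-1}$,
so it is $\cO(1/\im z)$. Apply the induction hypothesis to
$\varrho^{-1}T_i(\xi_i+\varrho z)$. This gives $\widetilde K^{(i)}=K^{(i)}+\cO(\eps)$,
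generating a uniformly bounded semigroup, such that
\[
\bigl[\vartheta^{(i)}\bigl(T_i^{-1}-(\widetilde K^{(i)}-z)^{-1}\bigr)\bigr]\lesssim\eps,
\qquad\vartheta^{(i)}(x)=\vartheta_0((x-\xi_i)/\varrho).
\]
Let $\widetilde K=K^{(0)}\oplus\widetilde K^{(1)}\oplus\dots\oplus\widetilde K^{(d)}$. In
the SLFG formula for $T^{-1}$, the off-diagonal factors are $\cO(\eps)$ in $C^1$, and the
inverse of the complementary block is that of $\widetilde K-z$ up to $\cO(\eps)$. Thus
$[\vartheta^{(i)}(T^{-1}-(\widetilde K-z)^{-1})]\lesssim\eps$.

On the support of $\vartheta_0(\cdot/8)-\sum_i\vartheta^{(i)}$ both inverses are bounded,
so they differ by $\cO(\eps)$. Undo the similarity and take $h=x_0+r\widetilde K$. For
$m=1$ there are no real eigenvalues, so $\widetilde K=K$. This starts the induction and
proves the last claim.
\end{proof}

\begin{lem}\label{stone}
Let $F$ be the Stieltjes transform of a finite positive matrix measure $\mu$, and let
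$F_1$ be continuous on $\overline\bD$. Let $\norm h\le\frac18$, let $M_1$, $M_2$ and
$e^{-ith}$, $t\ge0$, be bounded by a fixed constant, and let $M_1M_2$ be Hermitian. If
$[\vartheta_0(F-F_1-M_1(h-z)^{-1}M_2)]\le\eps$, then uniformly in $t\ge0$
\[
\int e^{-itx}\vartheta_0\,d\mu=M_1e^{-ith}M_2
+\frac1\pi\int e^{-itx}\vartheta_0\im F_1\,dx+\cO(\eps+\norm h).
\]
If $M_1=M_2^*$, then $\norm h$ can be replaced by $\norm{\im h}$ in the error.
\end{lem}

\begin{proof}
By Stone's formula the left-hand side is the limit of
$\pi^{-1}\int e^{-itx}\vartheta_0\im F(x+iy)\,dx$ as $y\downarrow0$. Taking adjoints does
not change the supremum in the definition of $[\,\cdot\,]$. For $\abs x\ge\frac14$ the
function $\im\bigl(M_1(h-x-iy)^{-1}M_2\bigr)$ is $\cO((\norm h+y)x^{-2})$, and it is
$\cO((\norm{\im h}+y)x^{-2})$ if $M_1=M_2^*$. By Fourier inversion, its integral against
$\pi^{-1}e^{-itx}$ over $\bR$ equals $e^{-ty}M_1e^{-ith}M_2$ for $t\ge0$.
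\end{proof}

Let $N=n$. By Rellich's theorem \cite[Ch.~II, \S6]{Ka}, $E(\lambda)$ has analytic
eigenvalues $E_j$ and analytic orthonormal eigenvectors $v_j$. From now on
$\sigma_j=\ip{v_j}{\sigma}$ and $\sC_j=\ip{v_j}{\sC v_j}$. We define
\begin{equation}\label{def-eps}
\eps(\lambda)=\sum_{j=1}^n\Bigl(\frac{\abs{\sigma_j}^2}{\abs{E_j}^{1/2}}
+\sC_j\abs{E_j}^{1/2}\Bigr)\in[0,\infty],
\end{equation}
with $0/0=0$. By analyticity, $\eps(\lambda)$ has a limit in $[0,\infty]$ as
$\lambda\downarrow0$. Note that $\theta(k)\le\eps$ for all $k$.

We group the $E_j\not\equiv0$ into classes $c$ with the same leading Taylor term. For
each class let $\Pi_c$ be its spectral projection, let $E_c$ be one of its members, and
let $\kappa_c$ be the value of $\kappa$ at $z=E_c$. Let $\Pi_0$ be the projection for the
$E_j\equiv0$.

\begin{thm}\label{main}
Let Assumption~\ref{assump} hold, and suppose that $H_0$ has no zero resonance. Then
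there are $C_1,C_2>0$ such that for all small $\lambda$
\begin{equation}\label{two-sided}
C_1\min\{1,\eps\}-C_2\,\ell^{1+\delta}\ \le\ \cE(\lambda)\ \le\ C_2\,(\eps+\ell^{1+\delta}).
\end{equation}
In particular, \eqref{criterion} holds. If $\eps\to0$, the upper bound is achieved by
$h=\sum_ch_c$, where $h_c$ acts on the range of $\Pi_c$ and
\begin{equation}\label{eq-h}
h_c=\Pi_c\bigl(E+\kappa_c\,\sigma\sigma^*-\kappa_c^3\,\sC\bigr)\Pi_c
+\abs{E_c}\,\cO\bigl(\eps^2+\ell^\delta(\eps+\ell)\bigr).
\end{equation}
\end{thm}

\begin{proof}
\emph{Upper bound.} Since $\cE\le2$, we may assume that $\eps\to0$. Put
$\eps_1=\eps+\ell^{1+\delta}$. In Lemma~\ref{block} the matrix $L$ is diagonal in the
basis $(v_j)$. Its entries are $1$ on the range of $\Pi$ and $E_j/(E_j-z)$ elsewhere, so
$k\abs{L_{jj}}^2\lesssim\abs{E_j}^{1/2}$. The derivatives obey the same bound. As
$\sC\ge0$, we obtain $\kappa L\sC L=\cO_1(\eps)$. Since $L\Pi=\Pi$, Lemma~\ref{block}
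gives
\begin{equation}\label{simplified}
S=\Pi(E-z)+\cO_1(k^2\eps_1),\qquad\gamma_1,\gamma_2=\Pi+\cO_1(\eps_1),\qquad
\gamma_0=g+\cO(k^{-2}\eps_1).
\end{equation}

Fix a class $c$, and take $k^2=\abs{E_c}$, $\Pi=\Pi_c$ and $\Omega=E_c+\varrho k^2\bD$.
For a small fixed $\varrho$ the hypotheses of Lemma~\ref{block} hold, and the closures of
these half-discs are disjoint and avoid zero. We have $\norm{S^{-1}}\lesssim1/\im z$ and
$S(E_c)=\cO(k^2(\lambda+\eps_1))$. So Lemma~\ref{BW} applies to
$(\varrho k^2)^{-1}S(E_c+\varrho k^2z)$. It yields
\[
h_c=E_c+S(E_c)+\cO\bigl(k^2\eps_1(\lambda+\eps_1)\bigr),
\]
which implies \eqref{eq-h} and $\norm{\im h_c}\lesssim k^2\eps_1$. With
$\vartheta_c(x)=\vartheta_0((x-E_c)/\varrho k^2)$, it also yields, by \eqref{simplified},
\[
\bigl[\vartheta_c\bigl(G-g-\Pi_c(h_c-z)^{-1}\Pi_c\bigr)\bigr]\lesssim\eps_1 .
\]
Since $g$ is Hermitian on the real axis, Lemma~\ref{stone} shows that
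\[
\int e^{-itx}\vartheta_c\,d\mu_\lambda=e^{-ith_c}\Pi_c+\cO(\eps_1),\qquad t\ge0 .
\]
Next use \eqref{simplified} with $\Pi=0$ and $z=ik^2$, and let $k\to0$. This gives
$\mu_\lambda(\{0\})=\Pi_0+\cO(\eps_1)$. Summing, we find that the part of $\mu_\lambda$
treated so far has the Fourier transform $e^{-ith}+\cO(\eps_1)$. The rest of
$\mu_\lambda$ is a positive measure, and setting $t=0$ shows that its mass is
$\cO(\eps_1)$. This proves the upper bound.

\emph{Lower bound.} Suppose that $\sup_{t\ge0}\norm{\cA_\lambda(t)-e^{-ith}}=\tau\le2$.
Taking Laplace transforms, we get for $z=iy$
\[
\norm{G-(h-z)^{-1}}\le\tau/y,\qquad\norm{G'-(h-z)^{-2}}\le\tau/y^2 .
\]
Since $\norm G\le1/y$, it follows that
\begin{equation}\label{riccati}
y^2\,\norm{G'(iy)-G(iy)^2}\le5\,\cE(\lambda),\qquad y>0 .
\end{equation}
Let $y=k^2$ with $k\lesssim\ell$ and $\theta(k)$ small. Lemma~\ref{block} with $\Pi=0$
has $L=Eg$ and gives
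\[
G=g+g\Sigma g+\cO_1(\omega/y),\qquad\Sigma=\kappa^{-1}E\sC E-\kappa\sigma\sigma^* .
\]
Since $g'=g^2$, we obtain $G'-G^2=g\Sigma'g+\cO(\omega/y^2)$, where
$\Sigma'=(2\kappa)^{-1}(\sigma\sigma^*+\kappa^{-2}E\sC E)$. At $z=iy$ we have
$\kappa^{-2}=i/y$. The diagonal entries in \eqref{riccati} therefore give, for every $j$,
\begin{equation}\label{lower}
5\,\cE(\lambda)\ge\frac{k^3}{2(E_j^2+k^4)}\,
\Bigl\lvert\,\abs{\sigma_j}^2+ik^{-2}E_j^2\sC_j\Bigr\rvert-C\omega .
\end{equation}

If $\eps\to0$, let $j$ index the largest term in \eqref{def-eps} and take
$k^2=\abs{E_j}$. The first term in \eqref{lower} is then at least $\eps/8n$, while
$\omega=o(\eps)+\cO(\ell^{1+\delta})$. This proves the lower bound in this case.

If $\eps\not\to0$, put $\Theta(k)=\max_jk^3\abs{\sigma_j}^2/(E_j^2+k^4)$. Then
$\sup_k\Theta(k)$ stays bounded away from zero, and $\Theta(k)\le\abs\sigma^2/k$. For a
small fixed $c_1>0$, let $k$ be the largest solution of $\Theta(k)=c_1$. Then
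$k=\cO(\lambda^2)$. The $j$-th term of
\[
\theta(k)=\sum_j\frac{k\abs{\sigma_j}^2}{\abs{E_j}+k^2}
\]
is at most $2\Theta(k)$ if $\abs{E_j}\le k^2$, and at most
$\Theta(\abs{E_j}^{1/2})\le c_1$ otherwise. So $\theta(k)\le2nc_1$. Now \eqref{lower}
gives $5\cE\ge\frac12c_1-Cc_1^2-o(1)$, which is bounded below if $c_1$ is small enough.
\end{proof}

We now specialize to the setting of \cite{EJK}. Recall that $\delta=1$ is allowed when
$\beta>3$.

\begin{thm}\label{simple}
Let Assumption~\ref{assump} hold. Suppose that zero is a simple eigenvalue of $H_0$ and
that there is no zero resonance.
\begin{enumerate}[\upshape(i)]
\item If $\tb>0$, there are $x_0(\lambda)=\tb\lambda^2+\cO(\lambda^{3+\delta})$ and
$\Gamma(\lambda)=\Gamma_0\lambda^3+\cO(\lambda^{3+\delta})\ge0$, with $\Gamma_0$ given by
\eqref{Gamma0}, such that
\[
\sup_{t\ge0}\bigl\lvert\ip{\psi_1}{e^{-itH_\lambda}\psi_1}
-e^{-it(x_0(\lambda)-i\Gamma(\lambda))}\bigr\rvert
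\lesssim(J^2+\abs{X_1}^2)\lambda+\lambda^{1+\delta}.
\]
\item If $\tb<0$, the same estimate holds with $\Gamma=0$ and with an eigenvalue
$x_0(\lambda)=\tb\lambda^2+\cO(\lambda^3)$ of $H_\lambda$.
\item If $\tb\ne0$ and $(J,X_1)\ne0$, then $\cE(\lambda)\asymp\lambda$. If $\tb\ne0$,
$(J,X_1)=0$, $\beta>3$ and $Y\psi_1\ne0$, then $\cE(\lambda)\asymp\lambda^2$.
\item If $\tb=0$, then either $\cE(\lambda)=\cO(\lambda)$ or
$\liminf_{\lambda\downarrow0}\cE(\lambda)>0$. The second alternative holds whenever
$J\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{taylor1}, $\ell\asymp\lambda$. If $\tb\ne0$, then
\[
\eps=\Bigl(\frac{J^2}{4\pi\abs{\tb}^{1/2}}+\frac{\abs{\tb}^{1/2}\abs{X_1}^2}{12\pi}\Bigr)
\lambda+\cO(\lambda^2).
\]
So (i) and the first part of (iii) follow from Theorem~\ref{main}. Here $S=D$, and by
Lemma~\ref{BW} we may take
\begin{equation}\label{eq-x0}
\re D(x_0)=0,\qquad\Gamma=-\im D(x_0).
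\end{equation}
Since $D$ is real on the negative axis, this also gives (ii).

For fixed $z=iy$, second-order perturbation theory gives
\[
G'-G^2=\lambda^2z^{-2}\ip{Y\psi_1}{(H_0-z)^{-2}Y\psi_1}+\cO(\lambda^3).
\]
If $Y\psi_1\ne0$, the leading coefficient is nonzero for some $y$. Then \eqref{riccati}
gives $\cE\gtrsim\lambda^2$, which completes (iii).

Finally, $E$ is even and analytic. So $\abs\sigma^2\abs E^{-1/2}$ is $0$, or $\infty$, or
comparable to an integer power of $\lambda$. If $\tb=0$ and $J\ne0$, it is bounded away
from zero. This proves (iv).
\end{proof}

\begin{rem}\label{compare}
Let us compare Theorem~\ref{simple} with \cite[Thm.~5.5]{EJK}. That theorem is phrased in
terms of the coefficients in $(H_0+\kappa^2)^{-1}\sim\sum\kappa^j\sG_j$, and of the least
odd $\nu$ with $\sG_\nu\ne0$. For $\phi\in\cF$ orthogonal to $\psi_1$, equations
\eqref{krein} and \eqref{eq-exp} at $\lambda=0$ give
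\[
\ip{\phi}{(H_0+\kappa^2)^{-1}\phi}=\ip{\phi}{\tR_0(0)\phi}
-\frac{\kappa}{4\pi}\abs{\ip{u}{\phi}}^2+o(\kappa).
\]
So our $\tb$ is the one in \cite{EJK}, and $\ip{Y\psi_1}{\sG_1Y\psi_1}=-J^2/4\pi$. Also
$\sG_1\ne0$, so the case $\nu\ge3$ does not occur for these operators. For $\nu=1$, that
is $X_1=0$, the two formulas for $\Gamma_0$ agree up to the sign.

For $X_1\neq0$ the coefficient stated in \cite{EJK} is $\sC\,b(2\tb-b)\tb^{-1/2}$, where
$b=\norm{A\psi_1}^2$. This expression is not gauge invariant. Indeed, replacing $A$ by
$A+\nabla\varphi$ with $\varphi\in C_0^\infty$ changes $b$. It leaves $\tb$ and $J$
unchanged, as one sees by integrating by parts, and it changes $\cA_\lambda$ only by
$\cO(\lambda)$. The difference from \eqref{Gamma0} is accounted for by the terms
\[
\lambda^2\kappa\ip{\psi_1}{Y\sG_1Y\psi_1}\quad\text{and}\quad
\lambda^4\kappa^{-1}\ip{\psi_1}{Y\sG_0Y\sG_{-1}Y\sG_0Y\psi_1}.
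\]
Both are of order $\lambda^3$, but they are not retained in \cite[Lemma~4.5]{EJK}.
\end{rem}

A degenerate eigenvalue behaves differently, because of the linear Zeeman effect. The
matrix $\sY$ is imaginary and antisymmetric, so its nonzero eigenvalues come in pairs of
opposite sign.

\begin{cor}\label{degenerate}
Suppose that there is no zero resonance and that the form $\tb$ is non-degenerate on
$\Psi(\ker\sY)$. Then $\cE(\lambda)=\cO(\lambda^{1/2})$, and
$\cE(\lambda)\asymp\lambda^{1/2}$ if $\sC\sY\ne0$. A simple eigenvalue $y>0$ of $\sY$
with unit eigenvector $v$ gives a resonance at
\[
y\lambda-i\ip{v}{\sC v}(y\lambda)^{3/2}+\cO(\lambda^{(3+\delta)/2}).
\]
\end{cor}

\begin{proof}
By \eqref{def-b}, each $\abs{E_j}$ is comparable to $\lambda$ or to $\lambda^2$, while
$\sigma=\cO(\lambda)$. Hence $\ell+\eps\lesssim\lambda^{1/2}$, and
$\eps\asymp\lambda^{1/2}$ if $\sC\sY\neq0$. Apply \eqref{two-sided} and \eqref{eq-h}.
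\end{proof}

We turn to the general case. Let $G^\circ=\iota^*(D^\circ)^{-1}\iota$. Let $\cP$ be the
set of $p>0$ such that the polynomial $\kappa\mapsto\det D^\circ$ has a root of modulus
$\asymp\lambda^{p/2}$. It is a finite set of rational numbers.

\begin{thm}\label{general}
Let Assumption~\ref{assump} hold. For $p\in\cP$ the limit
$G_p(z)=\lim_{\lambda\downarrow0}\lambda^pG^\circ(\lambda^pz)$ exists and is a rational
function of $\kappa$. It is the Stieltjes transform of a finite positive matrix measure
$\mu_p$, which consists of finitely many atoms and a density $w_p$ on $(0,\infty)$.
Moreover, there are constant matrices $M_1,M_2$ and matrices $h(\lambda)$ of a fixed
size, with $\sup_{t\ge0}\norm{e^{-ith(\lambda)}}\lesssim1$, such that
\[
\lim_{\lambda\downarrow0}\ \sup_{t\ge0}\
\Bigl\lVert\cA_\lambda(t)-M_1e^{-ith(\lambda)}M_2
-\sum_{p\in\cP}\int_0^\infty e^{-it\lambda^px}w_p(x)\,dx\Bigr\rVert=0 .
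\]
\end{thm}

\begin{proof}
\emph{Step 1: a single scale.} Fix $p\in\cP$ and put $k=\lambda^{p/2}$. By diagonalizing
$\sB^{-1/2}E\sB^{-1/2}$ we find an invertible $T$ with $T^*\sB T+\abs{T^*ET}=1$. By
Rellich's theorem its entries can be chosen as convergent Puiseux series in $\lambda$.
Hence the bounded quantities $T^*ET$, $k^{1/2}T^*\sigma$ and $kT$ have limits
$E_\infty$, $\sigma_\infty$ and $T_\infty$. By \eqref{crude},
\[
F_\lambda(z)=T^*D(k^2z)T\ \longrightarrow\
F(z)=E_\infty+\kappa\,\sigma_\infty\sigma_\infty^*+\kappa^2T_\infty^*T_\infty
\]
in $C^{1,\alpha}$ on compact subsets of $\{\im z\ge0,\ z\ne0\}$. The same holds with
$D^\circ$ in place of $D$.

We have $\abs{E_\infty}+\sigma_\infty\sigma_\infty^*+T_\infty^*T_\infty=1$. Taking
imaginary parts, we see that $F(z)$ is invertible for $\im z>0$. Thus
$G_p=\iota^*T_\infty F^{-1}T_\infty^*\iota$. Since $\im G_p\ge0$ and
$\norm{G_p}\le1/\im z$, it is a Stieltjes transform, and the claims about $\mu_p$ follow
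from rationality. By \eqref{eq-G} and \eqref{crude}, $k^2G(k^2z)\to G_p(z)$ locally
uniformly, up to the real axis, away from $0$ and from the zeros of $\det F$. Moreover,
$F_\lambda^{-1}$ is a Herglotz function that is uniformly bounded at $z=i$. Its
Nevanlinna representation shows that $\norm{F_\lambda^{-1}}\lesssim1/\im z$ on bounded
sets.

Let $x_0\ne0$ be a real zero of $\det F$. Since $\im F(x_0)\le0$, the kernel of $F(x_0)$
is a reducing subspace. The SLFG formula for this subspace gives
\[
k^2G(k^2z)=\gamma_0+\gamma_1S^{-1}\gamma_2
\]
on a fixed half-disc around $x_0$, where $S$ is the Schur complement of $F_\lambda$. The
functions $S$ and $\gamma_i$ converge in $C^{1,\alpha}$ to functions analytic near $x_0$.
The limit of $S$ has the form $(x_0-z)Z(z)$, and $Z(x_0)$ is invertible because
$\norm{S^{-1}}\lesssim1/\im z$. Replacing $S$ by $Z^{-1}S$ and $\gamma_2$ by
$Z^{-1}\gamma_2$, we may assume that $S\to x_0-z$.

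Lemma~\ref{BW} now gives matrices $h_{x_0}\to x_0$ with uniformly bounded semigroups, such
that $S^{-1}=(h_{x_0}-z)^{-1}+o(1)$ in the seminorm $[\,\cdot\,]$ near $x_0$. In the same
seminorm,
\[
(x_0-z)(h_{x_0}-z)^{-1}=1-(h_{x_0}-x_0)(h_{x_0}-z)^{-1}=1+o(1).
\]
Let $M_{1,x_0}$ and $M_{2,x_0}$ be the values at $x_0$ of the limits of $\gamma_1$ and
$\gamma_2$. Their product is $\mu_p(\{x_0\})$. Expanding these limits around $x_0$, we
find that, in the seminorm,
\[
k^2G(k^2z)=M_{1,x_0}(h_{x_0}-z)^{-1}M_{2,x_0}
+\Bigl(G_p(z)-\frac{\mu_p(\{x_0\})}{x_0-z}\Bigr)+o(1).
\]
The bracket is analytic near $x_0$, so Lemma~\ref{stone} applies. Let
$\vartheta\in C_0^\infty(\bR\setminus\{0\})$ be equal to one near all the points $x_0$.
Then, uniformly in $t\ge0$,
\begin{equation}\label{one-scale}
\int e^{-itx}\vartheta(\lambda^{-p}x)\,d\mu_\lambda
=\sum_{x_0}M_{1,x_0}e^{-it\lambda^ph_{x_0}}M_{2,x_0}
+\int e^{-it\lambda^px}\vartheta w_p\,dx+o(1).
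\end{equation}
We note for later use what happens at a simple zero $x_0<0$. There $S$ is scalar and real
on the real axis. By Lemma~\ref{BW}, $h_{x_0}$ is then its zero, so $\lambda^ph_{x_0}$ is
an eigenvalue of $H_\lambda$.

\emph{Step 2: no mass is lost.} We claim that
\begin{equation}\label{mass}
\lim_{\lambda\downarrow0}\mu_\lambda(\{0\})+\sum_{p\in\cP}\mu_p(\bR\setminus\{0\})=1 .
\end{equation}
At $z=ik^2$ we have $-\im D^\circ\ge\sB/\sqrt2$ for every $k>0$. So \eqref{eq-G} and
\eqref{crude} give
\begin{equation}\label{sector}
k^2\norm{G(ik^2)-G^\circ(ik^2)}\lesssim\lambda+k^\delta .
\end{equation}
Write $\det D^\circ=\sum\sQ_i\kappa^i$ and
$\kappa^2G^\circ=\sum\sP_i\kappa^i/\sum\sQ_i\kappa^i$, with coefficients analytic in
$\lambda$. On the ray $z=iy$ we have $\norm{\kappa^2G^\circ}\le1$. All norms on
polynomials of bounded degree are equivalent, so
$\max_i\norm{\sP_i}k^i\lesssim\max_i\abs{\sQ_i}k^i$ for all $k>0$. Let $\ord$ denote the
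order of vanishing at $\lambda=0$. It follows that the points $(i,\ord\sP_i)$ lie on or
above the Newton polygon of $\det D^\circ$, that is, the lower convex hull of the points
$(i,\ord\sQ_i)$. In particular, $m_i=\lim_{\lambda\downarrow0}\sP_i/\sQ_i$ exists at each
vertex $i$.

The numbers $-p/2$, $p\in\cP$, are the slopes of the descending edges. If such an edge
joins the vertices $i<i'$, then $\kappa^2G_p$ is a quotient of two polynomials containing
only the powers $\kappa^i,\dots,\kappa^{i'}$. Letting $\kappa\to0$ and $\kappa\to\infty$,
we get $\mu_p(\{0\})=m_i$ and $\mu_p(\bR)=m_{i'}$. So the sum in \eqref{mass} telescopes.
At the first vertex $m_i=\lim\mu_\lambda(\{0\})$, by \eqref{sector}. At the first vertex
of height zero $m_i=1$, because $\kappa^2G^\circ=1$ for $\lambda=0$. This proves
\eqref{mass}.

\emph{Step 3: conclusion.} Take $0\le\vartheta\le1$ equal to one for
$R^{-1}\le\abs x\le R$. For small $\lambda$ the functions $\vartheta(\lambda^{-p}\cdot)$,
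$p\in\cP$, have disjoint supports. Sum \eqref{one-scale} over $p$ and add
$\mu_\lambda(\{0\})$. Setting $t=0$ and using \eqref{mass}, we see that the mass of the
remaining part of $\mu_\lambda$ tends to zero as first $\lambda\downarrow0$ and then
$R\to\infty$. The theorem follows, with $h$ the direct sum of all the $\lambda^ph_{x_0}$
and of a zero block for the atom at the origin.
\end{proof}

\begin{cor}\label{nonexp}
The following hold as $\lambda\downarrow0$, uniformly in $t\ge0$.
\begin{enumerate}[\upshape(a)]
\item Let $N=n=1$ and $\cE(\lambda)\not\to0$. Then $\tau=\lim E/\abs\sigma^4$ is finite,
and
\[
\cA_\lambda(t)=m_\tau e^{-itx_0(\lambda)}
+\frac1\pi\int_0^\infty e^{-it\abs\sigma^4x}\frac{\sqrt x\,dx}{(x-\tau)^2+x}+o(1).
\]
For $\tau\ge0$ we have $m_\tau=0$. For $\tau<0$ we have $m_\tau=1-(1-4\tau)^{-1/2}$, and
$x_0(\lambda)$ is a negative eigenvalue of $H_\lambda$.
\item Let $N=n+1$, and let $v$ be the orthogonal projection of $\Psi^*Y\psi_N$ onto
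$\ker\sY$. Suppose that $v\ne0$, and put $\phi=\Psi v/\abs v$ and
$e_\lambda=(\lambda\abs v)^{4/3}$. Then $H_\lambda$ has an eigenvalue
$x_0(\lambda)=-e_\lambda(1+o(1))$, and
\[
\ip{\phi}{e^{-itH_\lambda}\phi}=\frac23\,e^{-itx_0(\lambda)}
+\frac1\pi\int_0^\infty e^{-ite_\lambda x}\frac{\sqrt x\,dx}{1+x^3}+o(1).
\]
Moreover, $\liminf_{\lambda\downarrow0}\cE(\lambda)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Theorem~\ref{main}, $\abs\sigma^2\abs E^{-1/2}$ is bounded away from zero, so
$\tau$ is finite. Let $\abs\sigma^4\asymp\lambda^p$. In the variable $z/\abs\sigma^4$ the
limit $G_p$ becomes $(\tau+\kappa+\kappa^2)^{-1}$. This is the Stieltjes transform of a
probability measure with the stated density. Its only possible atom has weight $m_\tau$
and lies on the negative axis. So the scale $p$ carries all the mass, and the claim
follows from \eqref{one-scale} and the remark after it.

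(b) Decompose $\bC^N=\operatorname{Ran}\sY\oplus\ker\sY\oplus\bC$. By \eqref{taylor},
$E'(0)$ is the matrix of $Y$ in a basis $\psi_1,\dots,\psi_n,\psi_N'$, where
$\psi_N'-\psi_N$ is an eigenfunction. This change of basis does not affect $v$. With
$T=\operatorname{diag}(\lambda^{-1/2},\lambda^{-2/3},\lambda^{-1/3})$ we get
\[
T^*D^\circ(\lambda^{4/3}z)T\ \longrightarrow\
\begin{pmatrix}\sY&0&0\\0&\kappa^2&v\\0&v^*&\kappa\end{pmatrix}.
\]
Hence $v$ is an eigenvector of $G_{4/3}$ with eigenvalue $\kappa/(\kappa^3-\abs v^2)$.
After rescaling by $\abs v^{4/3}$, this is the Stieltjes transform of an atom of weight
$\frac23$ at $-1$ plus the stated density, whose mass is $\frac13$. We conclude as in
(a). Since $G_{4/3}'\ne G_{4/3}^2$, the last claim follows from \eqref{riccati} with
$y\asymp\lambda^{4/3}$.
\end{proof}

\section*{Appendices}
\appendix

\section{Fields of each type}\label{app-A}

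We use the strong unique continuation property for $-\Delta+V$ with locally bounded $V$:
a solution that vanishes to infinite order at a point vanishes identically \cite{JKe}.

\begin{prop}
Suppose that $N=n=1$. Then there are $A\in C_0^\infty(\bR^3;\bR^3)$ with $\tb>0$, with
$\tb<0$, and with $\tb=0$ and $J\ne0$. In the last case no exponential law holds.
\end{prop}

\begin{proof}
The function $\psi=\psi_1$ is bounded and $C^1$. We first show that it changes sign.
Suppose that $\psi\ge0$, and let $m(r)$ be the mean of $r\psi$ over $\abs x=r$. Newton's
theorem and $\int V\psi=0$ give
\[
m(r)\le\frac1{4\pi}\int_{\abs y>r}\abs V\psi\,dy\lesssim\int_r^\infty t^{1-\beta}m(t)\,dt .
\]
So $m$ is bounded and, as $\beta>2$, it vanishes for large $r$. This contradicts unique
continuation. Applying Hopf's lemma in a ball that touches the nodal set, we find a point
$x_*$ with $\psi(x_*)=0$ and $\nabla\psi(x_*)\ne0$.

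We have $Y\psi=i(2A\cdot\nabla\psi+\psi\operatorname{div}A)$. If $g$ is bounded and
supported in a ball of radius $r$ within a fixed bounded set, then
$\norm{R^0(0)g}_{H^{0,-s'}}\lesssim r^3$. The resolvent equation thus gives
\[
\ip{g}{\tR_0(0)g}=\ip{g}{R^0(0)g}+\cO(r^6)=\cO(r^5).
\]
Take $A(x)=A^0((x-x_1)/r)$ with $A^0\in C_0^\infty$ and $r\to0$. If $\psi(x_1)\ne0$ and
$A^0\ne0$ is divergence-free, then $\norm{A\psi}^2\asymp r^3$, so $\tb>0$. If $x_1=x_*$,
choose the first axis along $\nabla\psi(x_*)$. Then
\[
r^{-5}\tb\ \to\ \abs{\nabla\psi(x_*)}^2\Bigl(\int y_1^2\abs{A^0}^2dy
-\ip{g_0}{R^0(0)g_0}\Bigr),\qquad g_0=2A^0_1+y_1\operatorname{div}A^0 .
\]
Let $A^0=(\tau^{-1}\varphi(y_1/\tau)\zeta(y_2,y_3),0,0)$, with $\int\varphi=1$ and
$\zeta\neq0$. As $\tau\to0$, the first term in the bracket is $\cO(\tau)$, while $g_0$
converges as a distribution to $\zeta$ times the surface measure of $\{y_1=0\}$. By lower
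semicontinuity the second term stays bounded away from zero. So $\tb<0$ for small $\tau$
and $r$.

The linear functional $A\mapsto J$ is not zero. Otherwise $u/\psi$ would be locally
constant where $\psi\ne0$. Unique continuation would then give $u=c\psi$, contradicting
$u+R^0(0)Vu=1$. After a small perturbation and possibly a change of sign, the two fields
constructed above both have $J>0$. The segment joining them contains a field with
$\tb=0$ and $J>0$. Now apply Theorem~\ref{simple}(iv).
\end{proof}

\section{The width when $\Gamma_0$ vanishes}\label{app-B}

\begin{prop}
Suppose that $N=n=1$, that $\tb>0$, and that Assumption~\ref{assump} holds for every
$\beta$. Then $\int QV\psi_1\,dx\ne0$ for some homogeneous harmonic polynomial $Q$. If $l$
is its degree, there are an integer $1\le m\le l$ and a number $\Gamma_*>0$ such that the
width in Theorem~\ref{simple} satisfies
\[
\Gamma(\lambda)=\Gamma_*\lambda^{2m+1}(1+\cO(\lambda)).
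\]
\end{prop}

\begin{proof}
If all these moments vanish, the multipole expansion of $\psi_1=-R^0(0)V\psi_1$ shows
that $\psi_1$ decays faster than any power. Its Kelvin transform then solves a
Schr\"odinger equation with a locally bounded potential and vanishes to infinite order at
the origin. This is impossible.

Let $\rho=\rho_{-ik}(f_1)$, with $f_1$ as in Section~\ref{sec-SLFG}. The operator
$U_\lambda R^0(-ik)$ is of class $C^j$ in $(\lambda,k)$ on $H^{-1,t}$ for large $t$.
Hence $\rho$ is smooth near $(\lambda,k)=(0,0)$ with values in every $H^{-1,t}$, and it
equals $-V\psi_1$ at that point. So $D(k^2)$ is smooth as well, and
\[
\re D(k^2)=\tb\lambda^2-k^2+\cO\bigl((\lambda+k)^3\bigr).
\]
Apply the implicit function theorem in the variable $k/\lambda$. We find that $x_0$ in
\eqref{eq-x0} equals $k(\lambda)^2$, where $k(\lambda)=\tb^{1/2}\lambda+\cO(\lambda^2)$
is smooth up to $\lambda=0$. Since $f_1=\rho+U_\lambda R^0(-ik)\rho$ and $U_\lambda$ is
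symmetric,
\[
\Gamma=\im\ip{\rho}{R^0(-ik)\rho}=\frac{k}{16\pi^2}\norm{\Phi_\lambda}_{L^2(S^2)}^2,
\qquad\Phi_\lambda(\omega)=\ip{e^{ik\omega\cdot x}}{\rho},\quad k=k(\lambda).
\]
The map $\lambda\mapsto\Phi_\lambda\in L^2(S^2)$ is smooth and vanishes at $\lambda=0$.
The expansion of a plane wave in spherical harmonics gives
\[
\int_{S^2}Q\,\Phi_\lambda\,d\omega=c_l\,k^l\Bigl(\int QV\psi_1\,dx+o(1)\Bigr),\qquad c_l\ne0 .
\]
So $\Phi_\lambda$ vanishes at $\lambda=0$ to an order $m$ with $1\le m\le l$, and the
claim follows.
\end{proof}

\end{document}
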